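\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{thmAeq}{Theorem A (equivariant form)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\II}{\mathcal I}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
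\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sh}{Sh}

\title[Arc spaces and quantum Schubert calculus]{Arc spaces and a geometric quantum Littlewood--Richardson rule for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A type A flag variety is the quotient of an open subset of a vector space $V$ by a group $G$, and there is a ring homomorphism from the $G$-equivariant cohomology of $V$ to its quantum cohomology. We show that this homomorphism sends each invariant, Iwahori-stable subvariety of the arc space $V[[z]]$ to a single class $q^d\sigma_w$ or to zero. We deduce a positive geometric rule for all equivariant three-point Gromov--Witten invariants of all partial flag varieties, in terms of multiplicities in an explicit flat degeneration inside $V\times V$. For quiver loci, the pair $(d,w)$ is read from a lace diagram, and the formula extends to equivariant quantum $K$-theory. The quantum hook theorem of Chen--Kalashnikov is the case of rank conditions on the first arrow of the quiver.
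\end{abstract}
\maketitle

\section{Introduction}

The structure constants of the quantum cohomology of a flag variety count rational curves, and so are nonnegative. Computing them by a rule without signs is a central problem of quantum Schubert calculus.

For Grassmannians, the rim-hook rule of Bertram--Ciocan-Fontanine--Fulton \cite{BCFF} computes these numbers with signs, and a positive rule follows from \cite{BKT,BKPT}. For other flag varieties we have presentations, quantum Schubert polynomials and Pieri rules \cite{Kim,FGP,CF}, as well as a signed rim-hook rule in a different basis \cite{GK}. The constants of degree zero are better understood. Vakil and Coskun computed them by degeneration for one-step and two-step flags \cite{Vakil,Coskun}, and positive formulas for all flags were found very recently by Spink--Tewari, Lam and Hodges--Yin \cite{ST,Lam,HY}.

Our starting point is a theorem that Chen and Kalashnikov \cite{CK} proved in their study of mirror symmetry. They evaluate a Schur polynomial in quantum cohomology when its partition is too wide to index a Schubert class. For a large family of partitions, the result is a single Schubert class times a monomial in the quantum parameters, or zero, according to whether the partition contains a \emph{quantum hook}. These Schur polynomials are classes of degeneracy loci, for rank conditions that no point of the flag variety satisfies.

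In this paper, we show that every such degeneracy locus behaves in the same way, and so do loci defined by conditions on arcs. There are enough loci of the second kind to compute every quantum product. To state the results we fix some notation.

Let $X=\Fl(n;r_1,\dots,r_\rho)$ parametrize successive quotients of $\CC^n$, where $n=r_0>r_1>\dots>r_\rho>r_{\rho+1}=0$. Put
\[
V=\bigoplus_{i=1}^\rho\Hom(\CC^{r_{i-1}},\CC^{r_i}),\qquad G=\prod_{i=1}^\rho\GL_{r_i}.
\]
Then $X$ is the quotient by $G$ of the set of $M=(\varphi_1,\dots,\varphi_\rho)\in V$ with all $\varphi_i$ surjective. Let $\Omega_w\subset V$ be the closure of the preimage of the Schubert variety of class $\sigma_w$. Write $\sigma_u*\sigma_v=\sum c_{u,v}^{w,d}q^d\sigma_w$, where $\deg q_i=r_{i-1}-r_{i+1}$.

A subvariety $Z\subset V\times V$ determines a set of arcs $M+zM'+\cdots\in V[[z]]$, namely those with $(M,M')\in Z$. Take a general such arc. Let $d_k$ be the least order of vanishing of a maximal minor of $\varphi_k\cdots\varphi_1$, and let $A_k\subset\{1,\dots,n\}$ be the lexicographically first column set attaining this order. We say that $Z$ has \emph{label} $(d,w)$ if $A_k=\{w(1),\dots,w(r_k)\}$ for all $k$.

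The rule starts from the cycle of the normal cone
\[
C_{u,v}=\lim_{\tau\to0}\ \{(M,M') : M\in\Omega_u,\ M+\tau M'\in\Omega_v\}.
\]
For $1\le a<b\le n$, the \emph{shift} $\Sh_{ab}$ of a cycle is obtained by subtracting $s$ times column $b$ of $\varphi_1$ from column $a$ of $\varphi'_1$, and taking the flat limit as $s\to\infty$.

\begin{theorem}\label{A}
Apply the $\binom n2$ shifts $\Sh_{ab}$ to $C_{u,v}$, in order of increasing $b-a$, and let $\sum_Z m_Z Z$ be the resulting effective cycle. If $\ell(u)+\ell(v)=\ell(w)+\deg q^d$, then
\[
c_{u,v}^{w,d}=\sum_{Z\text{ with label }(d,w)}m_Z .
\]
\end{theorem}

The theorem holds for every partial flag variety and in every degree, and \S\ref{sec:A} gives its torus-equivariant form. No moduli space of curves appears in the rule, and the ambient space $V\times V$ does not depend on $d$. If the ring and its Schubert basis are defined by the usual polynomials, our argument proves nonnegativity of the structure constants without Gromov--Witten theory. The rule is geometric: the $m_Z$ are lengths of local rings, computable by Gr\"obner bases. We do not give a combinatorial description of them, and we do not prove a quantum analogue of the $\#\mathrm P$ theorem of \cite{HY}.

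Theorem \ref{A} is a consequence of a general form of the quantum hook theorem. Let $T\subset B\subset\GL_n$ be the diagonal and upper triangular matrices, and let $\II=\{g\in\GL_n[[z]]:g(0)\in B\}$ be the Iwahori subgroup. A subvariety $Z\subset V[[z]]$ of finite codimension that is stable under $G\times T$ has a class $[Z]$ in the polynomial ring $\Lambda=H^*_{G\times T}(\mathrm{pt})$. Let $\kappa:\Lambda\to\QH_T^*(X)$ be the ring homomorphism that sends elementary symmetric polynomials to Chern classes of the tautological bundles.

\begin{theorem}\label{B}
Let $Z\subset V[[z]]$ be an irreducible subvariety of finite codimension, stable under $G[[z]]\times\II$. Then $Z$ has a label $(d,w)$, and $\codim Z\le\deg q^d+\ell(w)$. Moreover,
\[
\kappa[Z]=\begin{cases}q^d\sigma_w&\text{if }\codim Z=\deg q^d+\ell(w),\\0&\text{otherwise.}\end{cases}
\]
The classes of these subvarieties span $\Lambda$ over $H_T^*(\mathrm{pt})$.
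\end{theorem}

This is a rim-hook rule for flag varieties, in the Schubert basis and without signs. The simplest examples impose conditions only on the constant term of an arc. They are the quiver loci $\Omega_D$ of \cite{BF}, indexed by lace diagrams $D$ (see \S\ref{sec:laces}). Such a diagram has $r_i$ vertices in column $i$, and the vertices of column $0$ are numbered $1,\dots,n$. A \emph{$k$-system} is a set of $r_k$ vertex-disjoint paths from column $0$ to column $k$, each advancing one column per step. A step that is not an edge of $D$ is a \emph{jump}.

\begin{theorem}\label{C}
Let $D$ be a lace diagram and let $(d,w)$ be the label of $\Omega_D$.
\begin{enumerate}
\item[(a)] The number $d_k$ is the least number of jumps in a $k$-system, and $\{w(1),\dots,w(r_k)\}$ is the lexicographically first starting set of a $k$-system with $d_k$ jumps.
\item[(b)] In the equivariant quantum $K$-theory of $X$, $\kappa[\OO_{\Omega_D}]=q^d\OO_w$.
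\end{enumerate}
\end{theorem}

In particular, the vanishing in Theorem \ref{B} does not occur for quiver loci in $K$-theory. We recover \cite[Theorem B]{CK}, with its equivariant and $K$-theoretic extensions, in Corollary \ref{cor:hook}.

The use of arcs to study quantum cohomology comes from Givental's loop space heuristic. It was carried out for toric varieties by Arkhipov--Kapranov \cite{AK}, and Kato \cite{Kato} identified the quantum $K$-theory of $G/B$ with the $K$-theory of semi-infinite flags. Our main tool is an operation on subvarieties that we call \emph{rotation}. It is a minuscule Hecke modification, of the kind used to define monopole operators \cite{BFN}. On quiver loci, the two maps that define it are steps of Reineke's resolutions \cite{Reineke}. The shifts are the degenerations used by Graham \cite{Graham}.

In \S\ref{sec:back} we recall what we need about flag varieties and quiver loci, and in \S\ref{sec:arcs} we set up degenerations of arcs. In \S\ref{sec:A} we deduce Theorem \ref{A} from Theorem \ref{B}. Rotation is introduced in \S\ref{sec:rot}, and Theorems \ref{B} and \ref{C} are proved in \S\ref{sec:B} and \S\ref{sec:C}.

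\section{Quantum cohomology of flag varieties}\label{sec:back}

\subsection{Schubert classes}
The group $G\times\GL_n$ acts on $V$ by $\varphi_i\mapsto g_i\varphi_ig_{i-1}^{-1}$. We call $M\in V$ \emph{stable} if all $\varphi_i$ are surjective, and write $\Phi_k=\varphi_k\cdots\varphi_1$. The representation $\CC^{r_i}$ descends to the tautological quotient $Q_i$ on $X$. Its weights are denoted $x^i_1,\dots,x^i_{r_i}$, and $x^0_a=t_a$ is the $T$-weight of the basis vector $e_a\in\CC^n$. Thus $\Lambda$ is the ring of polynomials over $\ZZ[t]$ that are symmetric in each of the alphabets $x^1,\dots,x^\rho$.

Let $E_a=\langle e_1,\dots,e_a\rangle$. For $w\in S_n$ with descents in $\{r_1,\dots,r_\rho\}$, the conditions
\[
\rk(E_a\to Q_i)\le\#\{p\le r_i:w(p)\le a\}
\]
define a $B$-stable Schubert variety of codimension $\ell(w)$. Its classes in $H_T^*(X)$ and $K_T(X)$ are $\sigma_w$ and $\OO_w$. The longest such permutation is denoted $w^\circ$.

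\subsection{Quiver loci}\label{sec:laces}
A \emph{lace diagram} has $r_i$ vertices in column $i$, for $0\le i\le\rho$, partitioned into paths through consecutive columns. These paths are the \emph{laces}; a lace may be a single vertex. A lace has type $[s,e]$ if it ends in column $e$, and begins either in column $s\ge1$ or at vertex $s+n$ of column $0$. The diagram determines a point $M_D\in V$ whose components are partial permutation matrices. Let $\Omega_D$ be the closure of its $G\times B$-orbit.

Write $W_s=\CC^{r_s}$ for $s\ge0$ and $W_{a-n}=E_a$. Let $\rk_D(s,e)$ be the number of laces whose type contains $[s,e]$. We use the following facts \cite{AD,LM}, which do not require the $r_i$ to decrease.
\begin{itemize}
\item Every $G\times B$-orbit contains some $M_D$.
\item $\Omega_D=\{M:\rk(W_s\to W_e)\le\rk_D(s,e)\text{ for all }s<e\}$.
\item The codimension of $\Omega_D$ is the number of pairs of laces of types $[s,e]$, $[s',e']$ with $s<s'\le e+1\le e'$.
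\item $\Omega_D$ has rational singularities.
\end{itemize}
The cited results concern all representations of the quiver $W_{1-n}\to\dots\to W_\rho$. They apply here because the locus where the first $n-1$ maps are injective is a homogeneous fibre bundle with fibre $V$. The varieties $\Omega_w$ are the $\Omega_D$ for which every lace begins in column $0$.

\subsection{Quantum cohomology and quantum $K$-theory}
The ring $\QH_T^*(X)$ is free over $\ZZ[t,q]$ on the $\sigma_w$, and $\QK_T(X)$ is free over $R(T)[[q]]$ on the $\OO_w$. We define algebra homomorphisms over $\ZZ[t]$ and $R(T)$ respectively, both denoted $\kappa$, by
\begin{align*}
\Lambda&\to\QH_T^*(X),& e_k(x^i)&\mapsto c_k(Q_i),\\
R(G\times T)&\to\QK_T(X),& e_k(X^i)&\mapsto[\textstyle\bigwedge^kS_i].
\end{align*}
Here $S_i=Q_i^\vee$ and $X^i_b=\exp(-x^i_b)$. To treat the two theories together, we write $\br{y}{x}$ for the Euler class of a line of weight $y-x$. This is $y-x$ in cohomology and $1-\exp(x-y)$ in $K$-theory.

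We take three facts from the literature.

\smallskip\noindent\textbf{(F1)} Put $m=r_{i-1}-r_i$ and $F_i=S_{i-1}/S_i$. Then
\begin{align*}
c(Q_i)*c(F_i^\vee)&=c(Q_{i-1})+(-1)^mq_i\,c(Q_{i+1}),\\
\lambda_y(S_i)*\lambda_y(F_i)&=\lambda_y(S_{i-1})-y^m\frac{q_i}{1-q_i}\det F_i*\bigl(\lambda_y(S_i)-\lambda_y(S_{i+1})\bigr).
\end{align*}
See \cite{Kim,CF,AC} for the first relation. The second was conjectured in \cite{GMSXZZ} and proved in \cite{HK}.

\smallskip\noindent\textbf{(F2)} The map $\kappa$ sends
\[
p=\prod_{i=1}^\rho\ \prod_{n-r_{i-1}<a\le n-r_i}\ \prod_{b=1}^{r_i}\br{x^i_b}{t_a}
\]
to the point class $\sigma_{w^\circ}$, respectively $\OO_{w^\circ}$ \cite{AC,AHMOX}.

\smallskip\noindent\textbf{(F3)} The left action of $S_n$, which permutes the $t_a$ and fixes the $q_i$ and the tautological classes, is by automorphisms of the quantum rings \cite{MNS}.

\smallskip
Fix $i\ge1$, and let $R$ be either quantum ring. Let $R'$ be the splitting algebra obtained by adjoining the Chern roots of $Q_i$, respectively $S_i$. It is free of rank $r_i!$ over $R$, and $\kappa$ extends to expressions that are not symmetric in $x^i$.

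\begin{lem}\label{lem:bethe}
The elements $\br{x^i_b}{x^i_c}$, $b\ne c$, are not zero divisors in $R'$. After inverting them, we have for each $b$
\begin{equation}\label{eq:bethe}
\frac{\prod_a\br{x^i_b}{x^{i-1}_a}}{\prod_{c\ne b}\br{x^i_b}{x^i_c}}
=q_i\,\frac{\prod_a\br{x^{i+1}_a}{x^i_b}}{\prod_{c\ne b}\br{x^i_c}{x^i_b}}.
\end{equation}
\end{lem}
\begin{proof}
The ring $R'$ is finite and free over the domain $\ZZ[t,q]$ or $R(T)[[q]]$. Modulo the $q_j$ it is the equivariant cohomology or $K$-theory of the flag bundle of $Q_i$. There $\br{x^i_b}{x^i_c}$ is nonzero at every fixed point, so multiplication by it has nonzero determinant.

In cohomology, homogenize (F1) by writing $c(Q_j)$ as $\prod_a(y+x^j_a)$, and set $y=-x^i_b$. This gives
\[
\prod_a(x^i_b-x^{i-1}_a)=(-1)^{r_i-1}q_i\prod_a(x^{i+1}_a-x^i_b),
\]
which is \eqref{eq:bethe}. In $K$-theory, the top coefficient of (F1) is $\det S_i*\det F_i=(1-q_i)\det S_{i-1}$. Use this to eliminate $\det F_i$, and set $y=-1/X^i_b$. The result is
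\[
\prod_a(1-X^i_b/X^{i-1}_a)=q_i\prod_{c\ne b}(-X^i_b/X^i_c)\prod_a(1-X^{i+1}_a/X^i_b).
\]
This is \eqref{eq:bethe}, since $\br{x^i_b}{x^i_c}/\br{x^i_c}{x^i_b}=-X^i_b/X^i_c$.
\end{proof}

The next statement is a form of the quantum Giambelli formula (compare \cite{Fulton,AC,AHMOX}). We include the short deduction from (F2).

\begin{prop}\label{pro:giambelli}
$\kappa[\Omega_w]=\sigma_w$ and $\kappa[\OO_{\Omega_w}]=\OO_w$.
\end{prop}
\begin{proof}
By \S\ref{sec:laces}, $\Omega_{w^\circ}$ is the zero set of the equations $\Phi_i(e_a)=0$ for $n-r_{i-1}<a\le n-r_i$. These are $\dim X$ scalar equations, and they define a reduced point of $X$. They therefore define a generically reduced complete intersection in $V$, which is then reduced. Its class is $p$, so (F2) gives the case $w=w^\circ$.

Suppose $\ell(s_aw)<\ell(w)$, and let $P_a\supset B$ be the minimal parabolic subgroup. The map $P_a\times_B\Omega_w\to\Omega_{s_aw}$ is birational, because the corresponding map of Schubert varieties is. All these varieties have rational singularities. So on both $V$ and $X$, the operator
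\[
f\mapsto \frac{f}{\br{t_{a+1}}{t_a}}+\frac{s_af}{\br{t_a}{t_{a+1}}}
\]
takes the class indexed by $w$ to the class indexed by $s_aw$. It commutes with $\kappa$ by (F3).
\end{proof}

\section{Arc spaces and degenerations}\label{sec:arcs}

\subsection{Subvarieties and labels}
Let $J_N=V[z]/z^N$. A \emph{subvariety} of $V[[z]]$ is the preimage of an irreducible closed subvariety of some $J_N$. Codimension, open subsets, cycles and equivariant classes are computed in $J_N$ for large $N$. We identify subvarieties of $V=J_1$ and of $V\times V=J_2$ with their preimages. Put
\[
\KK=G[[z]]\times\II .
\]
This group and its subgroup $G[[z]]\times B[[z]]$ act on each $J_N$ through connected algebraic groups. Hence they preserve the components of any cycle that they preserve.

For an arc $M$, let $p_A$ be the maximal minor of $\Phi_k$ in the columns $A$. Define
\[
\nu_k(M)=\min_A\,(\ord_zp_A,\,A),\qquad \nu_k(Z)=\min_{M\in Z}\nu_k(M).
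\]
Pairs are compared lexicographically, as are the sets $A$, written as increasing sequences. The order in $\nu_k(Z)$ is finite. Indeed, if $Z$ is defined in $J_N$ and $M\in Z$ is a polynomial of degree less than $N$, then $M+z^NM'$ lies in $Z$, and it has a nonzero minor whenever $M'$ is stable. The minimum defining $\nu_k(Z)$ is attained on an open subset of $Z$. Thus $\nu_k(Z)$ is the pair $(d_k,A_k)$ of the introduction.

The function $\nu_k$ is invariant under $G$. It is also invariant under $B$, which replaces $p_A$ by a nonzero multiple of $p_A$ plus a combination of earlier minors.

\subsection{Collision}
\begin{lem}\label{lem:collide}
Let $Z_1,Z_2$ be subvarieties stable under $G[[z]]\times B[[z]]$. There is an effective cycle with the same invariance and with class $[Z_1][Z_2]$. For $Z_1=\Omega_u$ and $Z_2=\Omega_v$, one may take $C_{u,v}$.
\end{lem}
\begin{proof}
Suppose both are defined in $J_N$. For each $\tau\in\CC$, identify the space of $V$-valued polynomials of degree less than $2N$ with $V[z]/z^N(z-\tau)^N$. For $\tau\ne0$, Taylor expansion at $0$ and $\tau$ identifies this space with $J_N\times J_N$. Let $Z_\tau$ correspond to $Z_1\times Z_2$. The flat limit of $Z_\tau$ is a cycle in $J_{2N}$. It has class $[Z_1][Z_2]$, since $G\times T$ acts on the family fibrewise.

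The group $G\times B$ is the unit group of a matrix algebra. Let $g(z)$ be a polynomial with coefficients in that algebra and with $g(0)$ invertible. For $\tau$ near $0$, it is invertible modulo $z^N(z-\tau)^N$. It thus acts on the family, and it preserves $Z_\tau$ for $\tau\ne0$. So it preserves the limit. For $N=1$ the limit is the cycle $C_{u,v}$.
\end{proof}

\subsection{Shifts}
Let $H\subset H'$ be closed connected subgroups of $\II/z^N$ containing $T$, with $H'/H\cong\mathbb A^1$. Let $\beta$ be the $T$-weight at the base point $0$ of this line. The action of $H'$ extends to $\PP^1$ and fixes $\infty$. For a subvariety $Z\subset J_N$ stable under $G[[z]]\times H$, let
\[
\mathcal Z=\overline{\{(hH,hM):h\in H',\ M\in Z\}}\subset\PP^1\times J_N .
\]
The \emph{shift} of $Z$ is the cycle of the fibre $\mathcal Z_\infty$. The \emph{sweep} of $Z$ is the pushforward of $\mathcal Z$ to $J_N$ as a cycle. If $Z$ is $H'$-stable, the shift is $Z$ and the sweep is zero. Define the \emph{equivariant shift} by
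\[
\Sh^T(Z)=\text{shift}+\beta\cdot\text{sweep},
\]
and extend it $\ZZ[t]$-linearly. The following is Graham's argument \cite{Graham}.

\begin{lem}\label{lem:shift}
The shift and the sweep are effective and stable under $G[[z]]\times H'$, and $[\Sh^T(Z)]=[Z]$.
\end{lem}
\begin{proof}
The group $G[[z]]\times H'$ preserves $\mathcal Z$ and $\infty$, which gives the first statement. Over $\mathbb A^1$ the family is isomorphic to $\mathbb A^1\times Z$, so $\mathcal Z_0=Z$. Now cap the identity $[0]=[\infty]+\beta$ in $H_T^*(\PP^1)$ with $[\mathcal Z]$, and push forward.
\end{proof}

Let $\NN[\beta]$ be the semiring generated by the $t_{a+1}-t_a$. Let $\mathcal E\subset\Lambda$ be the $\NN[\beta]$-span of the classes of subvarieties stable under $G[[z]]\times B[[z]]$.

\begin{prop}\label{pro:span}
The set $\mathcal E$ is closed under multiplication, and is the $\NN[\beta]$-span of the classes of $\KK$-stable subvarieties. It spans $\Lambda$ over $\ZZ[t]$.
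\end{prop}
\begin{proof}
The first claim is Lemma \ref{lem:collide}. A proper closed subgroup of a unipotent group is properly contained in its normalizer. Hence $B[[z]]/z^N$ and $\II/z^N$ are joined by a chain of subgroups in which each consecutive pair is as above. The weights that occur are $t_b-t_a$ with $a<b$. The second claim now follows from Lemma \ref{lem:shift}.

For $1\le a\le r_i$, consider the zero scheme of $\Phi_i:\OO(-1)\to\CC^{r_i}$ on $\PP(E_a)\times V$. The stratum where the line is first killed by $\Phi_j$ has codimension $r_j\ge r_i$, so the zero scheme has the expected codimension. Its pushforward to $V$ is an effective $G\times B$-stable cycle of class $c_{r_i-a+1}(\CC^{r_i}-E_a)$. These classes generate $\Lambda$ as a $\ZZ[t]$-algebra, which proves the last claim.
\end{proof}

\section{Quantum products and positivity}\label{sec:A}

In this section we assume Theorem \ref{B}. Call a $\KK$-stable subvariety $Z$ \emph{tight} if its label $(d(Z),w(Z))$ satisfies $\codim Z=\deg q^{d(Z)}+\ell(w(Z))$.

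On $J_2$, the group $\II$ acts through $B\ltimes(1+z\,\mathfrak{gl}_n)$, and $B[[z]]$ acts through $B\ltimes(1+z\,\mathfrak b)$. List the pairs $a<b$ in order of increasing $b-a$. Let $\mathfrak h_j$ be spanned by $\mathfrak b$ and the matrix units $E_{ba}$ for the first $j$ pairs. Each $\mathfrak h_j$ is $B$-stable, so $H_j=B\ltimes(1+z\,\mathfrak h_j)$ is a group. If the $j$th pair is $(a,b)$, then $H_j/H_{j-1}$ is an affine line of weight $t_b-t_a$, parametrized by the elements $1+szE_{ba}$. Such an element subtracts $s$ times column $b$ of $\varphi_1$ from column $a$ of $\varphi_1'$. So the shift for $H_{j-1}\subset H_j$ is $\Sh_{ab}$. We write $\Sh^T_{ab}$ for the equivariant shift.

\begin{thmAeq}
Apply the operations $\Sh^T_{ab}$ to $C_{u,v}$ in the order above, and write the result as $\sum_Zf_ZZ$, with $f_Z\in\NN[\beta]$. Then in $\QH_T^*(X)$,
\[
\sigma_u*\sigma_v=\sum_{Z\text{ tight}}f_Z\,q^{d(Z)}\sigma_{w(Z)} .
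\]
\end{thmAeq}
\begin{proof}
By Lemmas \ref{lem:collide} and \ref{lem:shift}, each $Z$ that occurs is $\KK$-stable, and $\sum f_Z[Z]=[\Omega_u][\Omega_v]$. Apply $\kappa$, using Theorem \ref{B} on the left and Proposition \ref{pro:giambelli} on the right.
\end{proof}

Setting $t=0$ discards the sweeps, so every remaining component has codimension $\ell(u)+\ell(v)$. A component with label $(d,w)$ is then tight exactly when $\ell(u)+\ell(v)=\ell(w)+\deg q^d$. This gives Theorem \ref{A} as stated in the introduction.

\begin{eg}
Let $X=\PP^{n-1}$, so that $V=\CC^n$, and multiply the classes of codimensions $a\le b<n$. The cone is given by $M_1=\dots=M_b=0$ and $M'_1=\dots=M'_a=0$. The shifts that act nontrivially replace the equation $M_a'=0$ by $M_{b+1}=0$, then $M'_{a-1}=0$ by $M_{b+2}=0$, and so on. If $a+b<n$, they end at the locus of $\sigma_{a+b}$. Otherwise they end at the locus where $M=0$ and the first $a+b-n$ entries of $M'$ vanish. Its label gives $q\sigma_{a+b-n}$.
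\end{eg}

\begin{eg}
On $\Gr(4,2)$ at $t=0$, the usual rim-hook rule gives
\[
\kappa(s_2^2)=\kappa(s_{22}+s_{31}+s_4)=\sigma_{22}+q-q.
\]
Let $Z$ consist of the arcs such that $\varphi_1(0)$ has rank at most one and $\ord p_{12}\ge2$. It is $\KK$-stable, with class $s_3s_1=s_4+s_{31}$, and $\nu_1(Z)=(1,\{1,3\})$. Its label has degree $5$ while its codimension is $4$. So the two cancelling terms together form the class of one subvariety that is not tight.
\end{eg}

\begin{cor}
We have $\kappa(\mathcal E)=\bigoplus_{d,w}\NN[\beta]\,q^d\sigma_w$. At $t=0$, the class $\kappa[Z]$ is a nonnegative combination of the $q^d\sigma_w$ for every $G[[z]]$-stable subvariety $Z$.
\end{cor}
\begin{proof}
One inclusion follows from Proposition \ref{pro:span} and Theorem \ref{B}. For the other, the semiring $\kappa(\mathcal E)$ contains each $\sigma_w$, and it contains each $q_i$ by Example \ref{eg:q} below.

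For the last claim, the maximal torus of $G$ contains a subgroup acting by the scalars on $J_N$. The multigraded Hilbert scheme containing $Z$ is therefore projective \cite{HS}. By Borel's fixed point theorem, the closure of the $\II$-orbit of $Z$ contains an $\II$-fixed subscheme. Its cycle is $\KK$-stable and has the same $G$-equivariant class as $Z$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{B} uses only Lemma \ref{lem:bethe} and Proposition \ref{pro:giambelli} about the quantum ring. If the ring is defined by the relations (F1), and $\sigma_w$ is defined as $\kappa[\Omega_w]$, neither involves curves. We thus obtain a proof by degeneration of the type A case of Mihalcea's positivity theorem \cite{Mihalcea}.
\end{rem}

\section{Rotation and quantum cohomology}\label{sec:rot}

Fix $1\le i\le\rho$ and $1\le\epsilon\le r_i$. Choose a decomposition $\CC^{r_i}=H\oplus U$ into coordinate subspaces with $\dim U=\epsilon$, and let $L\subset G$ be its stabilizer.

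\subsection{Rotation of classes}
Let $f$ be an $L\times T$-equivariant class of a point, in either theory. For an $\epsilon$-subset $S\subset\{1,\dots,r_i\}$, let $f_S$ be obtained by using the $x^i_b$, $b\in S$, as the weights of $U$ and the other $x^i_c$ as the weights of $H$. Define
\[
\pi_+(f)=\sum_Sf_S\prod_{b\in S}\frac{\prod_a\br{x^i_b}{x^{i-1}_a}}{\prod_{c\notin S}\br{x^i_b}{x^i_c}},\qquad
\pi_-(f)=\sum_Sf_S\prod_{b\in S}\frac{\prod_a\br{x^{i+1}_a}{x^i_b}}{\prod_{c\notin S}\br{x^i_c}{x^i_b}}.
\]
These are the localization formulas for pushforwards along the Grassmannians $G\cdot H$ and $G\cdot U$. So they lie in $\Lambda$ or $R(G\times T)$.

\begin{prop}\label{pro:rot}
$\kappa\,\pi_+(f)=q_i^\epsilon\,\kappa\,\pi_-(f)$.
\end{prop}
\begin{proof}
Multiply the equations \eqref{eq:bethe} over $b\in S$. The factors in the denominators with $b,c\in S$ are the same on both sides, and cancel. Hence the two sums agree term by term in the localization of $R'$ in Lemma \ref{lem:bethe}. This localization contains $R$.
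\end{proof}

\subsection{Rotation of subvarieties}
Consider the linear subspaces
\[
V_+=\{M\in V[[z]]:\im\varphi_i(0)\subset H\},\qquad V_-=\{M\in V[[z]]:U\subset\ker\varphi_{i+1}(0)\},
\]
where $\varphi_{\rho+1}=0$. Let $\KK_+$ and $\KK_-$ be the subgroups of $\KK$ for which $g_i(0)$ preserves $H$ and $U$ respectively. Let $\gamma\in\GL_{r_i}((z))$ act as $1$ on $H$ and as $z^{-1}$ on $U$.

The element $\gamma$ divides the $U$-component of $\varphi_i$ by $z$, multiplies the restriction of $\varphi_{i+1}$ to $U$ by $z$, and changes nothing else. It therefore gives an $L\times T$-equivariant linear isomorphism
\[
\gamma:V_+\to V_-,\qquad\text{and}\qquad\gamma\,\KK_+\gamma^{-1}=\KK_- .
\]
This isomorphism only reindexes coefficients. So it takes subvarieties of $V_+$ to subvarieties of $V_-$, and preserves their codimensions and classes relative to $V_\pm$.

Now let $Z$ be a $\KK$-stable subvariety on which $\varphi_i(0)$ has generic rank $r_i-\epsilon$. The open subset $Z^\circ$ where this rank is attained maps equivariantly to the Grassmannian $G\cdot H$, by $M\mapsto\im\varphi_i(0)$. The fibre over $H$ is irreducible, since $Z^\circ$ is irreducible and the stabilizer of $H$ is connected. Let $Y_+\subset V_+$ be the closure of this fibre, and put $Y_-=\gamma Y_+$. Then $Y_\pm$ is $\KK_\pm$-stable. Define
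\[
\widetilde Z_+=\{(gH,gM):g\in G,\ M\in Y_+\},\qquad \widetilde Z_-=\{(gU,gM):g\in G,\ M\in Y_-\}.
\]
These are irreducible bundles over Grassmannians. They are $\KK$-stable, because $\KK=G\cdot\KK_\pm$. Their projections $\mu_\pm$ to $V[[z]]$ are projective. The map $\mu_+$ has image $Z$ and is an isomorphism over $Z^\circ$. The image
\[
Z'=\mu_-(\widetilde Z_-)=G\cdot Y_-
\]
is a $\KK$-stable subvariety, which we call the \emph{rotation} of $Z$ at $i$. Let $\delta$ be the dimension of the general fibre of $\mu_-$ over $Z'$. Let $m$ be the degree of $\mu_-$ if $\delta=0$, and put $m=0$ otherwise.

\begin{prop}\label{pro:geom}
With this notation:
\begin{enumerate}
\item[(a)] $\kappa[Z]=m\,q_i^\epsilon\,\kappa[Z']$;
\item[(b)] $\codim Z=\epsilon\deg q_i+\codim Z'-\delta$;
\item[(c)] $A_k(Z)=A_k(Z')$ for all $k$, while $d_i(Z)=d_i(Z')+\epsilon$ and $d_k(Z)=d_k(Z')$ for $k\ne i$.
\end{enumerate}
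\end{prop}
\begin{proof}
Let $f$ be the class of $Y_+$ in $V_+$, which is also the class of $Y_-$ in $V_-$. The normal spaces of $V_+$ and $V_-$ in $V[[z]]$ are $\Hom(\CC^{r_{i-1}},U)$ and $\Hom(U,\CC^{r_{i+1}})$. The tangent spaces of the two Grassmannians are $\Hom(H,U)$ and $\Hom(U,H)$. Localization gives
\[
[Z]=\mu_{+*}[\widetilde Z_+]=\pi_+(f),\qquad m[Z']=\mu_{-*}[\widetilde Z_-]=\pi_-(f).
\]
So (a) follows from Proposition \ref{pro:rot}. The same description shows that in $N$-jets, $\dim\widetilde Z_--\dim\widetilde Z_+=\epsilon(r_{i-1}-r_{i+1})$, which is (b).

By $G$-invariance, $\nu_k(Z)=\nu_k(Y_+)$ and $\nu_k(Z')=\nu_k(Y_-)$. The map $\gamma$ leaves $\Phi_k$ unchanged for $k\ne i$, and divides every maximal minor of $\Phi_i$ by $z^\epsilon$. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

The spanning statement is part of Proposition \ref{pro:span}. We prove the rest by induction on $\sum_kd_k(Z)$, together with the following assertion:
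\begin{equation}\label{eq:orbit}
\text{if $Z$ is tight, then $Z$ contains an open $\KK$-orbit.}
\end{equation}

First suppose that $M(0)$ is stable for general $M\in Z$. The closure of the image of $Z$ in $V$ is irreducible, is $G\times B$-stable and meets the stable locus. So it equals some $\Omega_w$. An arc with $M(0)$ stable is a chain of surjections of free $\CC[[z]]$-modules. Lifting bases adapted to their kernels gives an element of $\KK$, congruent to $1$ modulo $z$, that takes $M$ to the constant arc $M(0)$. Hence the arcs based in the open $G\times B$-orbit of $\Omega_w$ form a single $\KK$-orbit. It follows that $Z$ is the full preimage of $\Omega_w$. Its label is $(0,w)$ and its codimension is $\ell(w)$. The theorem follows from Proposition \ref{pro:giambelli}, and \eqref{eq:orbit} holds.

Otherwise some $\varphi_i(0)$ has generic corank $\epsilon>0$ on $Z$. Let $Z'$ be the rotation at $i$. By Proposition \ref{pro:geom}(c), the induction hypothesis applies to $Z'$, and $Z$ has a label $(d,w)$ with $w=w(Z')$ and $q^d=q_i^\epsilon q^{d(Z')}$. By Proposition \ref{pro:geom}(b),
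\[
\deg q^d+\ell(w)-\codim Z=\delta+\bigl(\deg q^{d(Z')}+\ell(w)-\codim Z'\bigr).
\]
Both terms on the right are nonnegative, which proves the inequality. If $Z$ is not tight, then $\delta>0$ or $Z'$ is not tight. In either case $\kappa[Z]=0$ by Proposition \ref{pro:geom}(a).

Suppose that $Z$ is tight. Then $\delta=0$ and $Z'$ is tight, so $\kappa[Z]=m\,q^d\sigma_w$. It remains to show that $m=1$ and that \eqref{eq:orbit} holds.

Let $O\subset Z'$ be the open orbit. The fibres of $\mu_-$ over $O$ are finite. Pass to $N$-jets for large $N$. The group $\KK/z^N$ is the unit group of a finite-dimensional algebra. The stabilizer of a jet $M$ is the unit group of the subalgebra defined by $g_j\varphi_j=\varphi_jg_{j-1}$ for all $j$. It is open in a vector space, so it is connected and acts trivially on the finite fibre over $M$. Therefore $\mu_-^{-1}(O)$ is a disjoint union of $m$ orbits of the same dimension. It is also irreducible, being open in $\widetilde Z_-$. So $m=1$.

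Thus $\mu_-$ is an equivariant bijection over $O$, and $\widetilde Z_-$ has an open $\KK$-orbit. Equivalently, $Y_-$ has an open $\KK_-$-orbit. Applying $\gamma^{-1}$ shows that $Y_+$ has an open $\KK_+$-orbit. So $\widetilde Z_+$ has an open $\KK$-orbit. Since $\mu_+$ is an isomorphism over the $\KK$-stable open set $Z^\circ$, so does $Z$. This completes the induction. \qed

\section{Quiver loci and quantum hooks}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{C}(a)]
The minimum $\nu_k(\Omega_D)$ is attained by an arc based in the open orbit. By $G\times B$-invariance, it is attained by a general arc $M_D+zM'+\cdots$.

The Cauchy--Binet formula writes $p_A$ as a signed sum over the $k$-systems with starting set $A$. The lowest term contributed by a system with $j$ jumps is $\pm z^j$ times the product of the entries of $M'$ at those jumps. A system can be recovered from its jumps by tracing backwards from column $k$. So these terms do not cancel, and $\ord p_A$ is the least number of jumps in a system starting at $A$.
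\end{proof}

For part (b) we use a theorem of Koll\'ar \cite[Theorem 7.1]{Kollar}, in the following form. If $\mu:Y\to Z$ is a projective surjection of varieties with rational singularities, and its general fibre is an irreducible rational variety, then $R\mu_*\OO_Y=\OO_Z$. The quasi-projective case reduces to the smooth projective case by resolving and compactifying.

\begin{proof}[Proof of Theorem \ref{C}(b)]
We use induction on $\sum d_k$. If every lace begins in column $0$, the statement is Proposition \ref{pro:giambelli}. Otherwise let $i\ge1$ be the last column in which a lace begins, and let $\epsilon$ be the number of laces that begin there. This is the generic corank of $\varphi_i$ on $\Omega_D$. We compute the rotation at $i$. Let $D^-$ be obtained from $D$ by deleting the first vertex of each of these $\epsilon$ laces.

\emph{The variety $Y_+$.} Let $Y$ be the set of $M\in V$ such that $\im\varphi_i\subset H$ and the subrepresentation obtained by replacing $\CC^{r_i}$ with $H$ lies in $\Omega_{D^-}$. Then $Y\cong\Omega_{D^-}\times\Hom(U,\CC^{r_{i+1}})$. At a general point of $Y$, the map $W_s\to W_e$ with $s<e$ and $s\ne i$ has rank $\rk_{D^-}(s,e)=\rk_D(s,e)$. For $s=i$ it has rank
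\[
\min\bigl(\rk_{D^-}(i+1,e),\ \rk_{D^-}(i,e)+\epsilon\bigr)=\rk_{D^-}(i+1,e)=\rk_D(i,e).
\]
Here we use that at most $\epsilon$ laces of $D^-$, and no laces of $D$, begin in column $i+1$. So $G\cdot Y=\Omega_D$. The variety $Y$ is preserved by the stabilizer of $H$, and $\im\varphi_i=H$ at its general point. Hence $Y_+=Y$.

\emph{The variety $Y_-$.} The map $\gamma$ does not change the blocks that define the point of $\Omega_{D^-}$. So $Y_-$ is the set of $M$ with $U\subset\ker\varphi_{i+1}$ and $M/U\in\Omega_{D^-}$. It is isomorphic to $\Omega_{D^-}\times\Hom(\CC^{r_{i-1}},U)$. In particular the rotation is defined in $V$, so it is a quiver locus $\Omega_{D'}$.

For $s<e$ and $e\ne i$, the rank of $W_s\to W_e$ is unchanged by taking the quotient by a subspace of $\ker\varphi_{i+1}$. Thus these ranks agree for $D'$ and $D^-$. The fibre of $\mu_-$ over a general $M\in\Omega_{D'}$ therefore consists of the $\epsilon$-dimensional subspaces $U'\subset\ker\varphi_{i+1}$ with
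\[
\dim\bigl(U'\cap\im(W_s\to W_i)\bigr)\ge\rk_{D'}(s,i)-\rk_{D^-}(s,i)\qquad\text{for all }s<i.
\]
The images are nested, so this fibre is a Schubert variety in a Grassmannian.

\emph{Conclusion.} The varieties $\widetilde Z_\pm$ have rational singularities, because $\Omega_{D^-}$ does. By Koll\'ar's theorem and localization,
\[
[\OO_{\Omega_D}]=\pi_+[\OO_{\Omega_{D^-}}],\qquad[\OO_{\Omega_{D'}}]=\pi_-[\OO_{\Omega_{D^-}}].
\]
Proposition \ref{pro:rot} gives $\kappa[\OO_{\Omega_D}]=q_i^\epsilon\,\kappa[\OO_{\Omega_{D'}}]$. The result follows from Proposition \ref{pro:geom}(c) and induction.
\end{proof}

\begin{eg}\label{eg:q}
In the diagram of $V$ itself, the lace from vertex $a$ reaches column $k$ exactly when $a\le r_k$. Delete the last edge of the lace from vertex $r_{i+1}+1$. The resulting locus has codimension $r_{i-1}-r_{i+1}$. Its label has $q^d=q_i$ and $w$ the identity. So its class maps to $q_i$.
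\end{eg}

\begin{eg}
On $\Fl(4;2,1)$, let $D$ have a single edge, from vertex $3$ to column $1$. Then $\codim\Omega_D=7$. Optimal systems have one jump, with starting set $\{1,3\}$ for $k=1$ and $\{3\}$ for $k=2$. Since $\deg q_1q_2=5$ and $\ell(3124)=2$, we get $\kappa[\Omega_D]=q_1q_2\sigma_{3124}$.
\end{eg}

We finish with quantum hooks. Let $\lambda\subseteq r_1\times n$ satisfy $\lambda_1=\dots=\lambda_e=n-r_1+e$, where $e\ge1$. These are the partitions of width greater than $n-r_1$ treated in \cite[Theorem B]{CK}. Put $m=r_1-e$ and $a_p=p+\lambda_{r_1+1-p}$ for $p\le m$. Let $c_1<c_2<\cdots$ be the other elements of $\{1,\dots,n\}$. Let $w$ be obtained from the word $a_1\cdots a_mc_1c_2\cdots$ by sorting each block of positions $(r_{k+1},r_k]$. Put $d_k=\max(0,r_k-m)$, and let $I$ be the last index with $d_I>0$.

\begin{cor}\label{cor:hook}
Let $s_\lambda(x^1|t)$ and $G_\lambda(x^1|t)$ be the factorial Schur and Grothendieck polynomials. Then
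\[
\kappa\,G_\lambda(x^1|t)=q^d\OO_w,\qquad
\kappa\,s_\lambda(x^1|t)=\begin{cases}q^d\sigma_w&\text{if }\lambda_{r_1-r_{I+1}}\ge d_I,\\0&\text{otherwise.}\end{cases}
\]
\end{cor}

The inequality says that $\lambda$ contains the quantum hook of width $\lambda_1$, and $q^d$ is the monomial attached to that hook in \cite{CK}.

\begin{proof}
The two polynomials are the classes of the matrix Schubert variety defined by the conditions $\rk(\varphi_1|_{E_a})\le\#\{p:a_p\le a\}$ \cite{KM}. Its diagram has $r_1$ laces through column $1$. The $p$th of them begins at $a_p$ if $p\le m$ and in column $1$ otherwise, and it reaches column $k$ exactly when $p\le r_k$.

If $r_k\le m$, the first $r_k$ laces form the only $k$-system without jumps. If $r_k>m$, a $k$-system needs a jump for each of the $d_k$ laces that begin in column $1$ and reach column $k$. A system with no further jumps uses the first $m$ laces, and its other paths may start at any of the $c_j$. By Theorem \ref{C}(a), the label is $(d,w)$. This gives the formula in $K$-theory.

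For cohomology we must decide when the locus is tight. The sum defining $\deg q^d$ telescopes:
\[
\deg q^d=\sum_{k\le I}(r_k-m)(r_{k-1}-r_{k+1})=e\lambda_1+d_I(m-r_{I+1}).
\]
The unsorted word has $|\lambda|-e\lambda_1$ inversions. Sorting changes only the block $(r_{I+1},r_I]$, where it removes the inversions between $a_{r_{I+1}+1},\dots,a_m$ and $c_1,\dots,c_{d_I}$. So $\deg q^d+\ell(w)=|\lambda|$ exactly when all $d_I(m-r_{I+1})$ of these pairs are inversions.

If $m>r_{I+1}$, this means $c_{d_I}<a_{r_{I+1}+1}$, which is equivalent to $\lambda_{r_1-r_{I+1}}\ge d_I$. If $m=r_{I+1}$, there are no such pairs, and $\lambda_{r_1-r_{I+1}}=\lambda_1\ge d_I$. Theorem \ref{B} now gives the result.
\end{proof}

\end{document}
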